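# Identification of Hybrid Dynamical Systems without Jump Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the identification of a hybrid dynamical system from noisy samples of one solution when the jump times, the flow set, and the jump set are unknown. The noise may be so large, and the sampling so slow, that individual jumps cannot be located. We propose an online algorithm that makes no attempt to locate them and solves a semidefinite program of fixed size. Under a dwell-time condition and a hybrid excitation condition, its estimates of the flow map, the jump map, and the guard converge to the true ones and are robust to disturbances. The error after time $T$ is of order $T^{-1/6}$, and of order $T^{-1/2}$ when the excitation occurs near the jumps. If up to $N$ jumps may occur in quick succession, the flow map is estimated at the rate $T^{-1/(4N+2)}$. We prove that no algorithm improves on these rates in the worst case. We also recover sets and jump maps for which no parametrization is available.

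## 1 Introduction

Online parameter estimation is well understood for differential and difference equations. Hybrid systems [1] combine the two, and their solutions carry information both when they flow and when they jump. Johnson, Di Cairano, and Sanfelice [2] and Saoud, Maghenem, Loría, and Sanfelice [3] showed how to pool this information. Their gradient estimators converge exponentially under hybrid persistence of excitation and are input-to-state stable with respect to noise.

These estimators jump when the plant jumps, so they must be told the jump times. The work [4] allows this information to arrive with a delay. Other methods first detect the jumps and then run a regression [5], or search over the possible jump sequences [6], with consistency proved in the latter for noise-free data. Two problems are left open in [2]: estimation with unknown jump times, and identification of an entire hybrid system, meaning its flow and jump sets as well as its flow and jump maps.

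This paper addresses both problems for plants that are affine in the unknown parameters and whose state is measured with noise. The main contributions are the following:

1. <u>Identification without jump detection</u>: Theorem 1 shows that a convex program estimates the flow map, the jump map, and the guard simultaneously. With exact measurements, the estimate is exact in finite time. With random noise of any intensity and Poisson sampling at any rate, it converges to the true value rather than to a neighborhood of it.

2. <u>The exact cost of unknown jump times</u>: Theorems 1 and 2 show that the optimal worst-case error is of order $T^{-1/(4N+2)}$, where $N$ is the number of jumps allowed in quick succession. Under a dwell time, this is $T^{-1/6}$, compared with $T^{-1/2}$ when the jump times are known.

3. <u>Identification with less prior knowledge</u>: Theorem 3 attains the optimal rate for polynomial plants with symmetric noise of unknown law. Theorem 4 recovers the flow set, the jump set, and a possibly set-valued jump map without parametrizing any of them.

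The closest earlier idea is the decoupling constraint of Vidal, Soatto, Ma, and Sastry [7], who multiply the residuals of the modes of a switched system to eliminate the unknown mode. Hojjatinia, Lagoa, and Dabbene [8] remove the bias of that product using the moments of the noise, and obtain almost sure convergence for switched autoregressive models. We borrow both devices. Those models evolve in discrete time and have no resets or guards. Here, the residuals being multiplied belong to different time intervals, and a further residual enforces the jump map and the guard at a time that is never computed.

We also use modulating functions [9], moment relaxations [10], and the principle that a sum-of-squares proof of identifiability yields an algorithm [11]. That moments can reveal a signal whose occurrences are undetectable is known in imaging [12]. Our exponent is the one for Gaussian mixtures with $N+1$ components [13, 14], and the divergence estimate in our lower bound follows [14, 15]. The construction of hybrid solutions with matching moments appears to be new.

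Section 2 contains preliminaries and Section 3 a motivational example. The algorithm is described in Section 4 and analyzed in Section 5. Section 6 proves its optimality, and Section 7 reduces the prior knowledge it needs. Case studies and conclusions are in Sections 8 and 9. The proofs of the lemmas and of Theorems 3 and 4 are in the Appendix.

## 2 Preliminaries

### 2.1 Notation

The Euclidean norm and the induced matrix norm are $|\cdot|$, the closed unit ball is $\mathbb B$, and $|\zeta|_S$ is the distance from $\zeta$ to a set $S$. The Kronecker product of vectors is $a\otimes b$, and $a^{\otimes\ell}$ is the $\ell$-fold product. For a scalar or vector polynomial $P$, $[P]$ is the Euclidean norm of its coefficients.

The constants $c$ and $c_h$ may change from line to line. The constant $c$ depends only on the dimensions and on the known quantities in (2) and Assumptions 1 and 2. The constant $c_h$ may also depend on the step $h$, the excitation level $\mu$, and the sensor. Neither depends on the time $T$, the unknown parameter, or the solution.

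### 2.2 Hybrid Dynamical Systems

Solutions $(t,j)\mapsto x(t,j)$ are understood as in [1] and are assumed to exist for all $t\ge0$. The jump times are $t_1\le t_2\le\cdots$, and
$$x_j^-:=x(t_j,j-1),\qquad x_j^+:=x(t_j,j),\qquad \Delta_j:=x_j^+-x_j^-.$$
We write $x(t)$ for the right-continuous projection of the solution onto ordinary time. A sensor observes only this signal, and not the counter $j$.

### 2.3 Review of Moment Relaxations

Fix $R>0$ and an integer $\bar n\geq1$. Let $\mathbb L$ be the set of linear functionals $\mathcal L$ on the polynomials in $\vartheta\in\mathbb R^p$ of degree at most $2\bar n$ such that
$$\mathcal L(1)=1,\qquad \mathcal L(P^2)\ge0\ \ (\deg P\le\bar n),\qquad \mathcal L\big((R^2-|\vartheta|^2)P^2\big)\ge0\ \ (\deg P<\bar n).\tag{1}$$
The set $\mathbb L$ is compact and contains evaluation at each point of $R\mathbb B$. Minimizing a linear function over it is a semidefinite program with matrices of size at most $\binom{p+\bar n}{\bar n}$ [10].

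Given $\mathcal L\in\mathbb L$ and $\theta\in R\mathbb B$, define
$$v:=\vartheta-\theta,\qquad \|P\|:=\mathcal L(|P|^2)^{1/2},\qquad \sigma_\ell:=\|v^{\otimes\ell}\|,$$
for vector polynomials $P$ of degree at most $\bar n$. Rewriting a polynomial in the variable $v$ changes $[P]$ by at most a constant factor.

**Lemma 1.** *The following hold:*

1. *$\|\cdot\|$ is a seminorm, and $\|v\otimes P\|\le2R\|P\|$ if $\deg P<\bar n$.*
2. *$|\mathcal L(\vartheta)-\theta|\le\sigma_1$, and $\sigma_1^\ell\le\sigma_\ell$ for $\ell\le\bar n$.*
3. *If $\deg P\le\bar n$ and $P$ has no terms of degree below $\ell$ in $v$, then $\|P\|\le c[P]\sigma_\ell$.*
4. *If $P$ is scalar and $\deg P\le2\bar n$, then $|\mathcal L(P)-P(\theta)|\le c[P]\sigma_1$.*
5. *If $q_t$, $t\in[0,T]$, is a bounded measurable family of positive semidefinite quadratic forms in $v$ with average $\bar q$, then $\mathcal L(\bar q^{\,\ell})\le\frac1T\int_0^T\mathcal L(q_t^\ell)\,dt$ for $\ell\le\bar n$.*

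## 3 Motivational Example

Let $\phi\ge0$ be smooth and $3\tau$-periodic, vanish on $[0,3\tau]\setminus(\tau,2\tau)$, and have integral one over a period. Consider the scalar plant
$$\dot x=\phi(t)\theta,\qquad x^+=x-\theta,\qquad x(0)=0,$$
with one jump per period. It describes a wheel that stores the momentum of a periodic torque and is unloaded once per cycle. If the jump occurs at time $U\in(\tau,2\tau)$, then, over that period,
$$x(t)=\theta\big(F(t)-1_{\{U\le t\}}\big),\qquad F(t):=\int_0^t\phi(s)\,ds.$$
When the jump times are known, least squares estimates $\theta$ from noisy samples with an error of order $T^{-1/2}$.

Now let the jump times be unknown, and let $|\theta|$ be small compared with the noise, so that the samples say almost nothing about any one jump. Suppose that $U$ is drawn afresh in each period with density $\phi$. Then $\mathbb E\,x(t)=0$ for all $t$, and the parameters $\theta$ and $-\theta$ produce the same second moments. The sign of $\theta$ first appears in
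$$\mathbb E\,x(t)^3=\theta^3F(t)(1-F(t))(2F(t)-1).$$
This suggests that estimation remains possible without detecting jumps, but that it requires $|\theta|^3\gg T^{-1/2}$. Theorems 1 and 2 confirm both statements.

## 4 An Identification Algorithm without Jump Detection

### 4.1 Problem Statement

Consider a plant with state $x\in\mathbb R^n$, unknown parameter $\theta\in\mathbb R^p$, and dynamics
$$\begin{aligned}\dot x&=f_\theta(t,x)+d_c,&&(t,x)\in C,\\ \Pi x^+&=g_\theta(t,x)+d_d,&&(t,x)\in D,\end{aligned}\tag{2}$$
where $f_\vartheta:=f+\Phi_c\vartheta$ and $g_\vartheta:=g+\Phi_d\vartheta$. The functions $f,\Phi_c,g,\Phi_d$ of $(t,x)$ and the matrix $\Pi\in\mathbb R^{m\times n}$ are known. Known inputs enter through the dependence on $t$. The sets $C$ and $D$, the jump times, and the disturbances $d_c,d_d$ are unknown.

The second line of (2) lists the equations that are known to hold at jumps.

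- With $\Pi=I$, it is a jump map that is affine in $\theta$, as in [2].
- Suppose that $C=\{\chi_\theta\ge0\}$ and $D\subset\{\chi_\theta\le0\}$, with a guard function $\chi_\vartheta$ that is affine in $\vartheta$. Then $\chi_\theta=0$ at each jump that ends an interval of flow. This equation is included by appending $\chi_\vartheta$ to $g_\vartheta$ and a zero row to $\Pi$.
- With $m=0$, nothing is known about the jumps.

**Assumption 1.** A bound $R$ is known such that $|\theta|\le R$ and $|x(t,j)|\le R$. The functions $f,\Phi_c,g,\Phi_d$ are twice continuously differentiable, and they and their derivatives up to order two are bounded on $\mathbb R_{\ge0}\times R\mathbb B$.

**Assumption 2.** A number $\tau>0$ and an integer $N\ge1$ are known such that each interval $[t,t+\tau)$ contains at most $N$ jumps. If $N\ge2$, the jump equation is discarded, that is, $m=0$.

The case $N=1$ is a dwell-time condition. In general, up to the value of $\tau$, Assumption 2 is an average dwell-time condition with chatter bound $N$ [16].

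The sensor sees $z(t)=x(t)+b(t)\in R\mathbb B$, where $b$ is an arbitrary measurable error. We consider two sensors:

- **(S1)** The signal $z$ is measured continuously.
- **(S2)** The measurements are $y_i=z(s_i)+\nu_i$, where the times $s_i$ form a Poisson process of known rate $\rho>0$, and the $\nu_i$ are independent copies of a random vector $\nu$, independent of these times. The signals $x$ and $b$ do not depend on the $s_i$ or the $\nu_i$.

Let $\mathcal F$ be the algebra generated by the constants, the coordinates of $x$, the entries of $f,\Phi_c,g,\Phi_d$, and the first partial derivatives of the entries of $g,\Phi_d$.

**Assumption 3** (for (S2) only). Each $V\in\mathcal F$ has a known *corrector* $V^\sharp$ such that, on $\mathbb R_{\geq0}\times R\mathbb B$, $\mathbb E\,V^\sharp(t,z+\nu)=V(t,z)$ and $\mathbb E\,V^\sharp(t,z+\nu)^2$ is bounded.

This holds for plants that are polynomial in $x$ if $\nu$ has known finite moments. Indeed, $V\mapsto\mathbb E\,V(\cdot+\nu)$ is the identity plus a nilpotent map on polynomials of bounded degree, and so is invertible. For Gaussian noise, trigonometric terms are allowed as well. No upper bound on the noise intensity and no lower bound on $\rho$ is imposed.

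**Problem Statement:** Design a causal estimator of $\theta$ that uses only the measurements, determine conditions under which it converges, and find the best possible rate of convergence.

### 4.2 Problem Solution

Choose a step $h\in(0,\tau/(2N+6)]$ and define
$$K:=\lfloor\tau/h\rfloor,\qquad I_k:=[kh,(k+K)h],\qquad w_k(t):=\max\{0,1-|t/h-k|\}.$$
For a scalar or vector Lipschitz function $\omega$ that vanishes outside a bounded interval of $(0,\infty)$, let
$$M[\omega]:=-\int\big(z(t)\otimes\dot\omega(t)+f_\vartheta(t,z(t))\otimes\omega(t)\big)\,dt,\qquad r_k:=M[w_k].$$
We abbreviate $\Phi_c(t):=\Phi_c(t,x(t))$ and $\Phi_{d,j}:=\Phi_d(t_j,x_j^-)$. When $z=x$, integration by parts gives
$$M[\omega]=\sum_j\Delta_j\otimes\omega(t_j)-\int\big(\Phi_c(t)v-d_c(t)\big)\otimes\omega(t)\,dt.\tag{3}$$
Thus, at the true parameter and without disturbances, $r_k$ vanishes unless a jump occurs where $w_k>0$.

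*Flow residuals.* For integers $k\ge0$ and $2\le i\le(K-2)/N$, define
$$A_{k,i}:=r_{k+1}\otimes r_{k+1+i}\otimes\cdots\otimes r_{k+1+Ni}.$$
The $N+1$ factors use disjoint subintervals of $I_k$. At most $N$ of these contain a jump, so the product vanishes at the true parameter wherever the jumps may be.

*Jump residuals.* Let $N=1$. For a function $V(t,x)$, set $\mathcal D_\vartheta V:=\partial_tV+\partial_xV\,f_\vartheta$ and
$$V_k^{\rightarrow}(t):=\frac1h\int_{kh}^{(k+1)h}\Big(V(a,z(a))+\int_a^t\mathcal D_\vartheta V(s,z(s))\,ds\Big)da.$$
Define $V_k^{\leftarrow}(t)$ by the same formula with $a\in[(k+3)h,(k+4)h]$. If a jump occurs at $t$, these are predictions of the values of $V$ just before and just after it. Let
$$e_k:=(\Pi x)_k^{\leftarrow}-(g_\vartheta)_k^{\rightarrow},\qquad B_k:=M[w_{k+2}\,e_k].$$
At the true parameter, (3) evaluates $e_k$ only at a jump time, where it vanishes by (2). When $m=0$, we set $B_k:=0$.

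*Cost.* The residuals $A_{k,i}$ and $B_k$ are polynomials in $\vartheta$ of degree at most $N+1$ and $3$, respectively. At time $T$, define
$$Q(\vartheta):=\frac1T\sum_{0\le kh\le T-\tau}\Big(\sum_i|A_{k,i}|^2+|B_k|^2\Big).\tag{4}$$
With (S1), we set $\hat Q:=Q$.

With (S2), we expand the products using separate integration variables. Each coefficient of a residual, and of the $k$th summand in (4), is then a sum of a bounded number of terms
$$\Lambda=\int_{I_k^\ell}\kappa(s^1,\dots,s^\ell)\prod_{a=1}^\ell V_a(s^a,z(s^a))\,ds^1\cdots ds^\ell,\tag{5}$$
with $V_a$ in a fixed finite subset of $\mathcal F$, bounded $\ell$, and known kernels satisfying $|\kappa|\le c_h$. For $B_k$, this uses $\dot e_k=\Pi f_\vartheta-\mathcal D_\vartheta g_\vartheta$. We obtain $\hat Q$ from $Q$ by replacing each such term with
$$\Lambda^\sharp:=\rho^{-\ell}\sum\kappa(s_{i_1},\dots,s_{i_\ell})\prod_{a=1}^\ell V_a^\sharp(s_{i_a},y_{i_a}),\tag{6}$$
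where the sum is over ordered tuples of distinct samples in $I_k$.

*Estimate.* With $\bar n:=N+3$ in (1), let
$$\mathcal L_T\in\arg\min_{\mathcal L\in\mathbb L}\mathcal L(\hat Q),\qquad \hat\theta(T):=\mathcal L_T(\vartheta).\tag{7}$$
Ties are broken by any measurable rule. The coefficients of $T\hat Q$ are running sums. The algorithm therefore stores only these sums and the last $\tau$ time units of data, and the size of (7) does not depend on $T$.

## 5 Convergence and Robustness Analysis

Let $J_T:=\{j:\tau\le t_j\le T-2\tau\}$ and define
$$W_c:=\frac1T\int_\tau^{T-2\tau}\Phi_c(t)^\top\Phi_c(t)\,dt,\qquad W_d:=\frac1T\sum_{j\in J_T}|\Delta_j|^2\,\Phi_{d,j}^\top\Phi_{d,j},$$
$$W_n:=\frac1T\sum_{j\in J_T}|\Delta_j|^2\int_{t_j-\tau/2}^{t_j+\tau/2}\Phi_c(t)^\top\Phi_c(t)\,dt.$$
We use two excitation conditions:

- **(E1)** $W_c+W_d\ge\mu I$.
- **(E2)** $N=1$ and $W_n+W_d\ge\mu I$.

As in [2], neither the flows nor the jumps need to be exciting on their own. Condition (E2) counts only the flows that take place near a jump. The size of the disturbances is any number $\epsilon\ge0$ such that
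$$|d_c|\le\epsilon,\qquad|d_d|\le\epsilon,\qquad\int_t^{t+h}|b(s)|\,ds\le h\epsilon\quad\forall t\ge0.$$
Since $b$ needs to be small only on average, sensor delays and sample-and-hold errors are included.

**Theorem 1.** *Given the plant (2) and $\mu>0$, suppose that Assumptions 1–3 hold. There exists $h^*>0$, depending only on $\mu$ and the known quantities in (2) and Assumptions 1 and 2, such that the following hold for each $h\in(0,h^*]$, each $T\ge3\tau$, and each solution:*

1. *With (S2), if (E1) holds at time $T$, then*
$$\mathbb E|\hat\theta(T)-\theta|\le c_h\big(T^{-1/(4N+2)}+\epsilon^{1/(N+1)}\big).$$
2. *With (S2), if (E2) holds at time $T$, then*
$$\mathbb E|\hat\theta(T)-\theta|\le c_h\big(T^{-1/2}+\epsilon\big).$$
3. *With (S1), the same bounds hold without the terms in $T$. In particular, $\hat\theta(T)=\theta$ if $\epsilon=0$.*
4. *With (S2), if $\epsilon=0$ and (E1) or (E2) holds for all large $T$, then $\hat\theta(T)\to\theta$ almost surely.*

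When $N=1$ and the guard is included in (2), the parameter $\theta$ can describe both maps and both sets. Theorem 1 then identifies the entire system.

**Remark 1.** Two restrictions in Theorem 1 reflect real obstructions. In both examples below, flows and jumps are allowed everywhere.

First, the weights $|\Delta_j|^2$ in $W_d$ cannot be dropped. For $\dot x=0$, $x^+=\theta x$, the signal $x\equiv1$ is produced by $\theta=1$ with periodic jumps, and by every $\theta$ with no jumps.

Second, the jump map is not identifiable in general when $N\ge2$. For $\dot x=0$, $x^+=x+\theta\cos(\pi t)$, two jumps at each integer time with parameter $\theta$ give the same signal as one jump with parameter $2\theta$.

### 5.1 Proof of Theorem 1

We first expand the residuals around $\theta$ and bound the sampling error. We then show that the cost controls the estimation error at every point of $\mathbb L$. Since $|\hat\theta|\le R$, we may assume that $\epsilon\le1$.

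#### 5.1.1 Properties of the Residuals

We write $O_\ell(\alpha)$ for a polynomial in $v$ that has no terms of degree below $\ell$ and satisfies $[\,\cdot\,]\le c\alpha$. We write $\mathcal E$ for a polynomial that satisfies $[\,\cdot\,]\le c_h\epsilon$. Their degrees never exceed the degree bound of the residual being expanded. By Lemma 1, their seminorms are at most $c\alpha\sigma_\ell$ and $c_h\epsilon$, respectively.

**Lemma 2.** *Under Assumptions 1 and 2, the residuals computed from $z=x$ satisfy the following:*

1. *$r_k=\sum_jw_k(t_j)\Delta_j+O_1(h)+\mathcal E$. If $t$ and the support of $w_k$ lie in a jump-free interval of length at most $(2N+2)h$, then*
$$r_k=-h\Phi_c(t)v+O_1(h^2)+\mathcal E.$$
2. *If $N=1$ and $w_{k+2}(t_j)>0$, then*
$$B_k=-w_{k+2}(t_j)\,\Delta_j\otimes\Phi_{d,j}v+O_1(h)+\mathcal E.$$
3. *$|A_{k,i}(\theta)|+|B_k(\theta)|\le c_h\epsilon$ for all $k,i$.*

**Lemma 3.** *Under Assumptions 1–3, each residual computed from $z$ differs by a term $\mathcal E$ from the one computed from $x$. With (S2), $\delta(T):=[\hat Q-Q]$ satisfies $\mathbb E\,\delta(T)^2\le c_h/T$, and $\delta(T)\to0$ almost surely.*

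#### 5.1.2 A Deterministic Error Bound

**Proposition 1.** *Let Assumptions 1 and 2 hold, with $|d_c|,|d_d|\le\epsilon$. Let $\bar Q$ be formed as in (4) from polynomials $\bar A_{k,i},\bar B_k$ that differ by terms $\mathcal E$ from the residuals computed from $x$. Let $\hat Q$ be any polynomial of degree at most $2\bar n$ with $[\hat Q-\bar Q]\le\delta$. If $h\le h^*$, then the estimate (7) satisfies*
$$|\hat\theta-\theta|\le c_h\big(\delta^{1/(2N+1)}+\epsilon^{1/(N+1)}\big)\ \text{ under (E1)},\qquad|\hat\theta-\theta|\le c_h(\delta+\epsilon)\ \text{ under (E2)}.$$

**Proof:** Let $\mathcal L:=\mathcal L_T$ and $\mathcal Q:=\mathcal L(\bar Q)+\epsilon^2$. Note that
$$\mathcal L(\bar Q)=\frac1T\sum_k\Big(\sum_i\|\bar A_{k,i}\|^2+\|\bar B_k\|^2\Big),$$
and that the expansions in Lemma 2 also apply to $\bar A_{k,i}$ and $\bar B_k$. Define
$$q_t:=|\Phi_c(t)v|^2,\qquad q_c:=v^\top W_cv,\qquad q_d:=v^\top W_dv.$$

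*Step 1: optimality.* Evaluation at $\theta$ is feasible in (7), so $\mathcal L(\hat Q)\le\hat Q(\theta)$. Apply item 4 of Lemma 1 to $\hat Q-\bar Q$, and item 3 of Lemma 2 to $\bar Q(\theta)$. This gives
$$\mathcal Q\le c_h\epsilon^2+c\,\delta\sigma_1.\tag{8}$$

*Step 2: flows.* Let $t\in[\tau,T-2\tau]$ be farther than $(2N+2)h$ from every jump, and let $k=\lfloor t/h\rfloor$. Then $[kh,(k+2N+2)h]$ is jump-free, and item 1 of Lemma 2 gives
$$\bar A_{k,2}=(-h\Phi_c(t)v)^{\otimes(N+1)}+O_{N+1}(h^{N+2})+\mathcal E.$$
Taking seminorms, dividing by $h^{N+1}$, and squaring yields
$$\mathcal L(q_t^{N+1})\le c_h\big(\|\bar A_{k,2}\|^2+\epsilon^2\big)+ch^2\sigma_{N+1}^2.$$
By Assumption 2, the remaining times in $[\tau,T-2\tau]$ have measure at most $chT$. At those times, $\mathcal L(q_t^{N+1})\le c\sigma_{N+1}^2$. We integrate over $t$ and apply item 5 of Lemma 1, with $q_t$ replaced by zero outside $[\tau,T-2\tau]$, to obtain
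$$\mathcal L(q_c^{N+1})\le c_h\mathcal Q+ch\,\sigma_{N+1}^2.\tag{9}$$

*Step 3: jumps.* Let $N=1$. For $j\in J_T$, let $k_j$ be an integer nearest to $t_j/h$. Then $w_{k_j}(t_j)\ge1/2$, $k_j\ge K$, and the $k_j$ are distinct. Take $\ell\in\{0,1\}$ and multiply the expansion of $\bar B_{k_j-2}$ in Lemma 2 by $v^{\otimes\ell}$. The resulting degree is at most $4=\bar n$, so Lemma 1 gives
$$\tfrac12|\Delta_j|\,\|v^{\otimes\ell}\otimes\Phi_{d,j}v\|\le(2R)^\ell\|\bar B_{k_j-2}\|+ch\,\sigma_{\ell+1}+c_h\epsilon.$$
Squaring and summing over the at most $cT$ indices in $J_T$ yields
$$\mathcal L(|v|^{2\ell}q_d)\le c_h\mathcal Q+ch^2\sigma_{\ell+1}^2,\qquad\ell\in\{0,1\}.\tag{10}$$

*Step 4: the bound under (E1).* Products of positive semidefinite quadratic forms are sums of squares. Since $q_c+q_d-\mu|v|^2$ is such a form,
$$\mu^{N+1}\sigma_{N+1}^2\le\mathcal L\big((q_c+q_d)^{N+1}\big).$$
If $N\ge2$, then $q_d=0$. If $N=1$, the right-hand side is at most $\mathcal L(q_c^2)+c\,\mathcal L(|v|^2q_d)$, because $W_c,W_d\le cI$. In either case, (9) and (10) give
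$$\mu^{N+1}\sigma_{N+1}^2\le c_h\mathcal Q+ch\,\sigma_{N+1}^2.$$
Choose $h^*$ so that $ch^*\le\mu^{N+1}/2$. Then (8) and item 2 of Lemma 1 imply
$$\sigma_1^{2N+2}\le\sigma_{N+1}^2\le c_h(\epsilon^2+\delta\sigma_1).$$
Hence $\sigma_1\le c_h(\epsilon^{1/(N+1)}+\delta^{1/(2N+1)})$. The first bound follows from $|\hat\theta-\theta|\le\sigma_1$.

*Step 5: the bound under (E2).* Let $j\in J_T$ and $3h\le|t-t_j|\le\tau/2$, and let $k'$ be an integer nearest to $t/h$. Since $\tau/h\ge8$, we have $2\le|k'-k_j|\le K-2$. Thus $r_{k_j}\otimes r_{k'}$ is, up to the order of its entries, one of the residuals $A_{k,i}$ in (4). The support of $w_{k'}$ is jump-free, so
$$r_{k_j}\otimes r_{k'}=-h\,w_{k_j}(t_j)\,\Delta_j\otimes\Phi_c(t)v+O_1(h^2)+\mathcal E.$$
Consequently,
$$|\Delta_j|^2\mathcal L(q_t)\le c_h\big(\|\bar A_{k,i}\|^2+\epsilon^2\big)+ch^2\sigma_1^2.$$
Each pair $(k,i)$ arises from at most one $j$ and from a set of times $t$ of measure at most $h$. For $|t-t_j|<3h$, we use $\mathcal L(q_t)\le c\sigma_1^2$. Integrating over $t$, summing over $j$, and adding (10) with $\ell=0$ gives
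$$\mu\sigma_1^2\le\mathcal L\big(v^\top(W_n+W_d)v\big)\le c_h\mathcal Q+ch\,\sigma_1^2.$$
Reduce $h^*$ so that $ch^*\le\mu/2$. By (8), $\sigma_1^2\le c_h(\epsilon^2+\delta\sigma_1)$, and so $\sigma_1\le c_h(\epsilon+\delta)$. ∎

**Proof of Theorem 1:** By Lemma 3, Proposition 1 applies with $\bar Q=Q$. With (S1), $\delta=0$, which gives item 3. With (S2), Jensen's inequality gives $\mathbb E\,\delta\le c_hT^{-1/2}$ and $\mathbb E\,\delta^{1/(2N+1)}\le c_hT^{-1/(4N+2)}$, which are items 1 and 2. Item 4 follows from $\delta(T)\to0$. ∎

## 6 Optimality Analysis

We now show that the exponent in item 1 of Theorem 1 is optimal for every $N$. Let $\phi$ and $F$ be as in Section 3.

**Theorem 2.** *Consider the scalar plant $\dot x=\phi(t)\theta$, with $m=0$, $\epsilon=0$, and flows and jumps allowed everywhere. Let the sensor be (S2), with centered Gaussian noise of variance $\varsigma^2>0$. For each $N\ge1$, there exist $\mu,c_0>0$ with the following property. For each large $T$ and each estimator $\hat\theta$ based on the samples in $[0,T]$, there exist $\theta$ and a solution satisfying Assumptions 1 and 2 and (E1) such that*
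$$\mathbb P\big(|\hat\theta-\theta|\ge c_0T^{-1/(4N+2)}\big)\ge\tfrac14.$$
*For $N=1$, the same is true when the jump map is known to be $x^+=x-\theta$.*

The proof uses two lemmas. The first constructs two random solutions that flow in opposite directions but have the same low-order statistics.

**Lemma 4.** *For each $N\ge1$, there exist $\eta\in(0,1]$ and random vectors $Z_+,Z_-\in[-1,1]^N$ with the following property. If $U_1,\dots,U_N$ are independent with density $\phi$ on $[0,3\tau]$, and are independent of $Z_\pm$, then the processes*
$$\xi_\pm(t):=\pm\eta F(t)+\sum_{i=1}^NZ_{\pm,i}\,1_{\{U_i\le t\}},\qquad t\in[0,3\tau),$$
*have the same joint moments of every order up to $2N$.*

**Lemma 5.** *Let $X_+,X_-\in[-N-1,N+1]^k$ be random vectors with the same moments up to order $2N$, and let $a\in(0,1]$. Let $P_\pm$ be the law of $aX_\pm$ plus an independent standard Gaussian vector. Then their Kullback–Leibler divergence satisfies*
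$$\mathrm{KL}(P_+,P_-)\le4a^{4N+2}e^{6(N+1)^2k}.$$

**Proof of Theorem 2:** Fix a sign and let $\beta\in(0,\varsigma]$. On each period, let $x$ be an independent copy of $\beta\xi_\pm$, and reset $x$ to zero at the end of the period. This is a solution with $\theta=\pm\beta\eta$. Each reset is at least $\tau$ away from all other jumps, so Assumption 2 holds. Assumption 1 holds for small $\beta$, and (E1) holds for large $T$ with $\mu=(6\tau)^{-1}\int_0^{3\tau}\phi^2$.

The sampling times have the same law for both signs. Condition on the times in one period and apply Lemma 5 with $a=\beta/\varsigma$. The number $k$ of these times is Poisson, so $\mathbb E\,e^{6(N+1)^2k}<\infty$. Summing over the independent periods, the divergence between the two laws of the data on $[0,T]$ is at most $c_1T\beta^{4N+2}$, with $c_1$ independent of $T$ and $\beta$.

Choose $\beta:=(2c_1T)^{-1/(4N+2)}$. By Pinsker's inequality, the total variation distance between the two laws is at most $1/2$. Therefore
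$$\mathbb P_+(|\hat\theta-\beta\eta|\ge\beta\eta)+\mathbb P_-(|\hat\theta+\beta\eta|\ge\beta\eta)\ge\tfrac12.$$
One of these probabilities is at least $1/4$. Since it is an average over solutions, it is at least $1/4$ for some fixed solution.

For the last claim, use $\xi_\pm(t)=\pm(F(t)-1_{\{U_1\le t\}})$ and $\eta=1$. These processes have mean zero and equal second moments. Their jump satisfies $x^+=x-\theta$, and they return to zero without a reset. The rest of the argument is unchanged. ∎

**Remark 2.** The rate $T^{-1/2}$ under (E2) is also optimal. In the plant of Section 3, fix the jump times and take $\theta,\theta'$ near $R/2$, so that (E2) holds for large $T$. The divergence between the two laws of the data is at most $\rho T(\theta-\theta')^2/(2\varsigma^2)$, and the same argument applies.

## 7 Identification with Less Prior Knowledge

The correctors in (6) depend on the law of the noise. For polynomial plants, this law can be learned at no cost in the optimal worst-case rate.

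**Theorem 3.** *Let Assumptions 1 and 2 hold with (S2) and $\epsilon=0$, and let $f,\Phi_c,g,\Phi_d$ be polynomial in $x$. Suppose that $\nu$ and $-\nu$ have the same law, about which only finite upper bounds on the moments are known. Then there is an estimator that, for $h\le h^*$ and under (E1), satisfies $\mathbb E|\hat\theta(T)-\theta|\le c_hT^{-1/(4N+2)}$.*

Next, we remove the parametrization of the sets and of the jump map. Let $\mathcal C\subset R\mathbb B$ and $\mathcal G\subset R\mathbb B\times R\mathbb B$ be unknown nonempty compact sets such that $x(t)\in\mathcal C$ and $(x_j^-,x_j^+)\in\mathcal G$ for all $t$ and $j$. Here, $\mathcal C$ is the flow set and $\mathcal G$ is the graph of the jump map over the jump set, or the parts of them that the solution visits. The jump set is the projection of $\mathcal G$ onto its first factor.

We say that the solution *explores* these sets if, for each open set $O$ that meets $\mathcal C$ and each open set $O'$ that meets $\mathcal G$,
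$$\liminf_{T\to\infty}\frac1T\int_0^T1_O(x(t))\,dt>0,\qquad\liminf_{T\to\infty}\frac1T\sum_{j\in J_T}|\Delta_j|^2\,1_{O'}(x_j^-,x_j^+)>0.$$

**Theorem 4.** *Let Assumptions 1–3 hold with $N=1$ and $\epsilon=0$, where $m=0$ is allowed, and let (E1) hold for all large $T$. If the solution explores $\mathcal C$ and $\mathcal G$, then there are causal estimates that converge almost surely to $\mathcal C$ and $\mathcal G$ in the Hausdorff distance.*

No rate of convergence or bound on computation is claimed in Theorem 4.

## 8 Case Studies

### 8.1 Motivational Example Revisited

The plant in Section 3 satisfies (E1) for all large $T$, uniformly in $\theta$. By Theorems 1 and 2, its optimal worst-case error is of order $T^{-1/6}$. If $\theta$ is bounded away from zero, then $W_d$ is also bounded away from zero for large $T$. The same algorithm then attains the rate $T^{-1/2}$ that is available with known jump times.

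### 8.2 Bouncing Ball with an Unknown Floor

Consider a ball with unknown gravity $\theta_1>0$, floor height $\theta_2$, and restitution coefficient $\theta_3\in[0,1)$:
$$\begin{aligned}\dot x&=(x_2,-\theta_1),&&x_1\ge\theta_2,\\x^+&=(x_1,-\theta_3x_2+u(t)),&&x_1=\theta_2,\ x_2\le0.\end{aligned}$$
The known input satisfies $u\ge u_m>0$ and is bounded together with its first two derivatives. The velocity reset and the guard take the form (2) with
$$\Pi=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad g=\begin{bmatrix}u(t)\\x_1\end{bmatrix},\qquad\Phi_d=\begin{bmatrix}0&0&-x_2\\0&-1&0\end{bmatrix}.$$
The speed after each impact is at least $u_m$ and is bounded along each solution. Flight times are therefore bounded above, and bounded below by $\tau:=2u_m/R$. Moreover,
$$W_n+W_d=\frac1T\sum_{j\in J_T}|\Delta_j|^2\operatorname{diag}\big(\tau,\,1,\,(x_{2,j}^-)^2\big).$$
After the first impact, $|x_{2,j}^-|\ge u_m$ and $|\Delta_j|\ge2u_m$, so (E2) holds for large $T$. Both maps and both sets are identified at the rate $T^{-1/2}$, for any level of Gaussian noise and even if most flights contain no sample.

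## 9 Conclusion

A hybrid system can be identified without detecting any of its jumps. Under a dwell time and hybrid excitation, a fixed semidefinite program estimates the flow map, the jump map, and the guard, and unparametrized sets can then be recovered as well. The optimal worst-case exponent for the flow map is determined by the number of jumps that may occur in quick succession.

The results require noisy measurements of the full state and, with (S2), a solution that does not depend on the measurement noise. The constants have not been optimized. Output measurements and feedback from the noisy samples are left for future work.

## Appendices

### A Proof of Lemma 1

The bilinear form $(P,P')\mapsto\mathcal L(P^\top P')$ is positive semidefinite, so the Cauchy–Schwarz and triangle inequalities hold. By (1), $\|\vartheta\otimes P\|\le R\|P\|$. Also, $\|\theta\otimes P\|=|\theta|\,\|P\|$. This proves item 1.

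Cauchy–Schwarz gives $|\mathcal L(v)|\le\sigma_1$. Applied to $v^{\otimes(\ell-1)}$ and $|v|^2v^{\otimes(\ell-1)}$, it gives $\sigma_\ell^2\le\sigma_{\ell-1}\sigma_{\ell+1}$ for $1\le\ell<\bar n$. Since $\sigma_0=1$, item 2 follows by induction.

For a constant matrix $S$, the polynomial $|S|^2|P|^2-|SP|^2$ is a sum of squares, so $\|SP\|\le|S|\,\|P\|$. Write $P=\sum_{i\ge\ell}S_iv^{\otimes i}$ with $|S_i|\le c[P]$. Item 3 then follows from $\sigma_i\le(2R)^{i-\ell}\sigma_\ell$.

Each nonconstant monomial in $v$ of degree at most $2\bar n$ is a product of two monomials of degree at most $\bar n$, one of them nonconstant. Cauchy–Schwarz and item 3 give item 4.

Finally,
$$q_t^\ell-\bar q^{\,\ell}-\ell\bar q^{\,\ell-1}(q_t-\bar q)=(q_t-\bar q)^2\sum_{i=0}^{\ell-2}(i+1)\,\bar q^{\,i}q_t^{\ell-2-i}$$
is a sum of squares. Applying $\mathcal L$ and averaging over $t$ proves item 5. ∎

### B Proof of Lemma 2

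Item 1 follows from (3), since $\int w_k=h$ and $t\mapsto\Phi_c(t)$ is bounded and has Lipschitz constant at most $c$ between jumps.

For item 2, note that $t_j$ is the only jump in $[kh,(k+4)h]$. During flows,
$$\mathcal D_\vartheta V=\frac{d}{dt}V(t,x(t))+\partial_xV\,(\Phi_c(t)v-d_c).$$
Integrating over intervals of length at most $3h$ gives
$$(g_\vartheta)_k^{\rightarrow}(t_j)=g_\vartheta(t_j,x_j^-)+O_1(h)+\mathcal E,\qquad(\Pi x)_k^{\leftarrow}(t_j)=\Pi x_j^++O_1(h)+\mathcal E.$$
By (2), $e_k(t_j)=-\Phi_{d,j}v+O_1(h)+\mathcal E$. Since $[e_k(t)]\le c$ on $[kh,(k+4)h]$, the integral in (3) with $\omega=w_{k+2}e_k$ is $O_1(h)+\mathcal E$. This proves item 2.

For item 3, the interior of $I_k$ contains at most $N$ jumps. Hence, for at least one factor of $A_{k,i}$, the sum over jumps in (3) vanishes. At $v=0$, that factor has norm at most $c_h\epsilon$, and the others are bounded. The bound on $B_k(\theta)$ follows from item 2 if $w_{k+2}(t_j)>0$ for some $j$, and from (3) otherwise. ∎

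### C Proof of Lemma 3

Each $V\in\mathcal F$ is bounded and Lipschitz in $x$ on $R\mathbb B$, uniformly in $t$. Also, $\int_{I_k}|b|\le\tau\epsilon$. Replacing $z$ by $x$ in (5), one factor at a time, therefore changes $\Lambda$ by at most $c_h\epsilon$. This proves the first claim.

Condition on the sampling times. The factors of each product in (6) are independent, because the samples are distinct. The product thus has mean $\prod_aV_a(s_{i_a},z(s_{i_a}))$ and bounded second moment.

For a Poisson process of rate $\rho$, the expected sum of an integrable function over ordered $\ell$-tuples of distinct points is $\rho^\ell$ times its integral [17, Chapter 4]. Hence $\mathbb E\Lambda^\sharp=\Lambda$. If $I_k$ contains $n_k$ samples, then (6) has at most $n_k^\ell$ terms. Since $n_k$ is Poisson, $\mathbb E(\Lambda^\sharp)^2\le c_h$.

Windows whose indices are congruent modulo $K$ have disjoint interiors. Each coefficient of $T(\hat Q-Q)$ is therefore a sum of $K$ sums, each having at most $c_hT$ independent centered terms of bounded variance. This gives $\mathbb E\,\delta^2\le c_h/T$, and Kolmogorov's strong law gives $\delta(T)\to0$. ∎

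### D Proof of Lemma 4

We use the Padé approximants of the exponential [18, Chapter 1]. For each integer $M\ge0$,
$$P_M(s):=\sum_{a=0}^M\binom Ma\frac{(2M-a)!}{(2M)!}s^a\quad\text{satisfies}\quad e^{s/2}P_M(-s)-e^{-s/2}P_M(s)=O(s^{2M+1}).\tag{11}$$

Let $\gamma_k:=\frac12\int_{-1}^1s^k\,ds$. For a multi-index $\alpha\in\mathbb N^N$, let $a$ be the number of its entries equal to one, and $M$ the number of its entries equal to zero or one. For $|\alpha|\le2N$, we prescribe
$$\mathbb E\,Z_\pm^\alpha=(\mp2\eta)^a\,\frac{(2M-a)!}{(2M)!}\prod_{i:\,\alpha_i\ge2}\gamma_{\alpha_i}.\tag{12}$$

At $\eta=0$, these are the moments of the uniform law on $[-1,1]^N$, since $\gamma_1=0$. The Gram matrix of the monomials of degree at most $2N$ under that law is invertible. Hence there are polynomials $H_\pm$ of degree at most $2N$, with coefficients of order $\eta$, such that the density $1+H_\pm$ relative to the uniform law has the moments (12). It is positive for small $\eta>0$ and has mass one, by the case $\alpha=0$. This defines $Z_\pm$.

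Fix times $s_1,\dots,s_k\in[0,3\tau)$ and $\lambda\in\mathbb R^k$. Set
$$\psi(u):=\sum_l\lambda_l1_{\{u\le s_l\}},\qquad u_i:=\mathbb E\,\psi(U_1)^i,\qquad\Omega:=\sum_{i\ge2}\frac{\gamma_iu_i}{i!}.$$
Then $u_i$ is homogeneous of degree $i$ in $\lambda$, $u_1=\sum_l\lambda_lF(s_l)$, and $\Omega=O(|\lambda|^2)$. By independence,
$$\mathbb E\exp\Big(\sum_l\lambda_l\xi_\pm(s_l)\Big)=e^{\pm\eta u_1}\sum_{\alpha\in\mathbb N^N}\mathbb E\,Z_\pm^\alpha\prod_{i=1}^N\frac{u_{\alpha_i}}{\alpha_i!}.$$
Terms with $|\alpha|>2N$ contribute $O(|\lambda|^{2N+1})$. Substitute (12) and group the multi-indices according to $M$. Up to an error of the same order, the expression equals
$$\sum_{M=0}^N\binom NM\,\Omega^{N-M}\,e^{\pm\eta u_1}P_M(\mp2\eta u_1).$$
By (11) with $s=2\eta u_1$, the $M$th summands for the two signs differ by
$$O(|\lambda|^{2(N-M)})\,O(|\lambda|^{2M+1})=O(|\lambda|^{2N+1}).$$
The two moment generating functions therefore agree through order $2N$. ∎

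### E Proof of Lemma 5

Subtract the common mean to obtain centered vectors $Y_\pm$ with $|Y_\pm|^2\le\Theta:=4(N+1)^2k$. This does not change the divergence, and the moments still agree up to order $2N$. Relative to the standard Gaussian measure $\gamma$, the densities are
$$p_\pm(y)=\mathbb E\exp\big(aY_\pm^\top y-a^2|Y_\pm|^2/2\big).$$
By Jensen's inequality, $p_-\ge e^{-\Theta/2}$.

For fixed vectors $Y$ and $Y'$, the integral of the product of the two corresponding exponentials is $e^{a^2Y^\top Y'}$. Expanding in powers of $a$ gives
$$\int(p_+-p_-)^2\,d\gamma=\sum_{\ell>2N}\frac{a^{2\ell}}{\ell!}\big|\mathbb EY_+^{\otimes\ell}-\mathbb EY_-^{\otimes\ell}\big|^2\le4a^{4N+2}e^{\Theta}.$$
The claim follows from $\mathrm{KL}(P_+,P_-)\le\int(p_+-p_-)^2p_-^{-1}\,d\gamma$. ∎

### F Proof of Theorem 3

The correctors used in (6) are polynomial in a finite vector $\mathfrak m$ of moments of $\nu$. We first estimate $\mathfrak m$.

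Divide $[0,T]$ into $\lceil T^{4/3}\rceil$ equal cells, of length $\lambda\approx T^{-1/3}$. Sum $(y-y')^\alpha$ over the cells that contain exactly two samples $y,y'$, and divide by the expected number of such cells. That number is of order $T^{2/3}$, so the result has variance $O(T^{-2/3})$.

The state varies by $O(\lambda)$ in a jump-free cell, and a fraction $O(\lambda)$ of the cells contain jumps. As an estimate of $\mathbb E(\nu-\nu')^\alpha$, where $\nu'$ is an independent copy of $\nu$, the result therefore has bias $O(T^{-1/3})$.

By symmetry, for $\alpha\ne0$, $\mathbb E(\nu-\nu')^\alpha$ equals $2\mathbb E\,\nu^\alpha$ plus a polynomial in moments of lower order. Truncate the estimates to their known range and solve these equations recursively. This gives $\hat{\mathfrak m}$, with values in a fixed bounded set $\mathcal M$, such that
$$\mathbb E|\hat{\mathfrak m}-\mathfrak m|\le c_hT^{-1/3}.$$

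For a fixed $\mathfrak m'\in\mathcal M$, let $\hat Q_{\mathfrak m'}$ be built with the correctors that correspond to $\mathfrak m'$. The mean of each such corrector differs from $V$ by at most $c_h|\mathfrak m'-\mathfrak m|$. As in Appendix C, the mean $\bar Q_{\mathfrak m'}$ of $\hat Q_{\mathfrak m'}$ is obtained by substituting these means for the integrands in (5). It thus has the form required by Proposition 1, with $\epsilon=|\mathfrak m'-\mathfrak m|$.

The difference $\hat Q_{\mathfrak m'}-\bar Q_{\mathfrak m'}$ is a polynomial in $(\vartheta,\mathfrak m')$, and the variance bound of Appendix C applies to each of its coefficients. Hence
$$\delta:=\sup_{\mathfrak m'\in\mathcal M}[\hat Q_{\mathfrak m'}-\bar Q_{\mathfrak m'}]\quad\text{satisfies}\quad\mathbb E\,\delta^2\le c_h/T.$$
Proposition 1 is deterministic, so it applies with $\mathfrak m'=\hat{\mathfrak m}$. We obtain
$$\mathbb E|\hat\theta-\theta|\le c_h\big(T^{-1/(4N+2)}+T^{-1/(3N+3)}\big),$$
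and the claim follows because $3N+3\le4N+2$. ∎

### G Proof of Theorem 4

For polynomials $V,V'$ in $x$, define
$$H(\vartheta):=\frac1T\sum_{0\le kh\le T-\tau}r_{k+2}^\top\,M\big[w_{k+2}\,V_k^{\rightarrow}\,(V')_k^{\leftarrow}\big].$$
By (3) and the computation in Appendix B,
$$H(\theta)=\frac1T\sum_j\beta_j|\Delta_j|^2\,V(x_j^-)V'(x_j^+),\qquad\beta_j:=\sum_{0\le kh\le T-\tau}w_{k+2}(t_j)^2.$$
Here, $\beta_j\le1$ for all $j$, and $\beta_j\ge1/4$ for $j\in J_T$. Thus $H(\theta)=\int V\otimes V'\,d\pi_T$ for a positive measure $\pi_T$ on $\mathcal G$ of bounded mass.

The coefficients of $H$ have the form (5). Estimate them by (6) and evaluate at $\hat\theta(T)$. By Appendix C and Theorem 1, this estimates each moment of $\pi_T$ with mean error $O(T^{-1/6})$. The same is true of the normalized occupation measure on $\mathcal C$, whose moments are estimated by $(\rho T)^{-1}\sum_{s_i\le T}V^\sharp(s_i,y_i)$. With (S1), the integrals are used directly.

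Let $\mathcal K$ be either set, let $\pi_T$ be the corresponding measure, and let $\mathcal X$ be $R\mathbb B$ or $R\mathbb B\times R\mathbb B$, accordingly. For $\zeta\in\mathcal X$, define
$$u_\ell(\zeta):=\int\Big(1-\frac{|\zeta-\zeta'|^2}{18R^2}\Big)^{\ell}d\pi_T(\zeta').$$
The expression in parentheses lies in $[1/2,1]$. The moment estimates give $\hat u_\ell$ with
$$\mathbb E\sup_{\mathcal X}|\hat u_\ell-u_\ell|\le c_\ell T^{-1/6},$$
where $c_\ell$ is determined by known quantities.

Update the estimates only at the times $T=2^i$, and let $\ell=\ell(T)\to\infty$ slowly enough that $c_\ell4^\ell\le T^{1/12}$ for large $T$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\sup_{\mathcal X}|\hat u_\ell-u_\ell|\le4^{-\ell}$ for all large $i$.

Fix $r>0$. By exploration and compactness, for large $T$, every ball of radius $r$ centered in $\mathcal K$ has $\pi_T$-mass bounded below by a positive constant. Since $\pi_T$ has bounded mass and is supported in $\mathcal K$, it follows that
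$$u_\ell(\zeta)^{1/\ell}\to1-\frac{|\zeta|_{\mathcal K}^2}{18R^2}\quad\text{uniformly on }\mathcal X.$$
Moreover, $2^\ell u_\ell$ is bounded away from zero, so $\hat u_\ell/u_\ell\to1$ uniformly. Therefore, the function
$$\hat d:=\big(18R^2\max\{0,1-\hat u_\ell^{1/\ell}\}\big)^{1/2},$$
which is well defined for large $i$, converges uniformly to $|\cdot|_{\mathcal K}$.

Among the nonempty subsets of a finite $1/T$-net of $\mathcal X$, choose $\hat{\mathcal K}$ to minimize $\sup_{\mathcal X}\big|\hat d-|\cdot|_{\hat{\mathcal K}}\big|$. The Hausdorff distance between compact subsets of $\mathcal X$ equals the uniform distance between their distance functions. The distance from $\hat{\mathcal K}$ to $\mathcal K$ is thus at most $2\sup_{\mathcal X}\big|\hat d-|\cdot|_{\mathcal K}\big|+1/T$, which tends to zero. ∎
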